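\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Q{\mathbf{Q}}
\def\1{\mathbf{1}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ve{\varepsilon}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cF{\mathcal{F}}
\def\cp{{\rm cap}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Two regimes of subaging in Bouchaud's asymmetric trap model on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Bouchaud's trap model on $\Z^d$, $d\ge2$, with tail index $\alpha\in(0,1)$ and asymmetry $a\in(0,1]$. Rinn, Maass and Bouchaud predicted in 2000 that the probability of making no jump after time $t$ decays on the scale $t^{1-a}$, and that for $\alpha<a<1/2$ its complement obeys a second scaling law on the scale $t^{1-2a}$, with logarithmic corrections in the plane. We prove both predictions and identify the scaling functions. The first law holds in almost every environment. The second holds on average, as predicted, but fails in a typical environment when $d\le3$.
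\end{abstract}

\section{Introduction}

A glassy system relaxes more and more slowly as it gets older. One speaks of subaging when its relaxation time grows like a power of the age with exponent less than one. Several such powers may coexist in a single correlation function. The standard example in the physics literature is the asymmetric version of Bouchaud's trap model \cite{Bo}, studied by Rinn, Maass and Bouchaud \cite{RMB1,RMB2}. Our aim is to prove their two scaling laws in every dimension $d\ge2$. We begin with an informal account of where the exponents come from.

\subsection{Slow traps and fast jumps}

Fix $\alpha\in(0,1)$ and $a\in(0,1]$. Attach to the sites of $\Z^d$ independent depths $\tau_x$ with
$$\P(\tau_x>r)=r^{-\alpha},\qquad r\ge1 .$$
Given the environment $\tau$, let $X$ be the Markov chain which jumps from $x$ to a neighbour $y$ at rate $\tau_x^{a-1}\tau_y^a$. We write $P_x$ and $E_x$ for its law and expectation when it starts from $x$. The correlation function of interest is
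$$\Pi(t,t+h)=P_0\big(X\hbox{ does not jump during }[t,t+h]\big).$$

Suppose that $d\ge3$. At time $t$ the walk has seen about $t^\alpha$ sites, and it sits in a trap $x$ whose depth is of order $t$. It leaves $x$ at a rate of order $t^{a-1}$, but since $a>0$ it comes straight back. A time of order $t$ is needed to escape for good. So in a window of length $t^{1-a}$ the trap is frozen, while the departures from it form a stationary Poisson process whose rate depends on the trap. The limit of $\Pi$ on this scale should therefore be a mixture of exponentials.

With probability of order $t^{-\alpha}$, a neighbour of $x$ also has a depth of order $t$. The jump rate is then of order $t^{2a-1}$. These rare pairs are responsible for the second scale.

\subsection{The predictions of Rinn, Maass and Bouchaud}

Put $\ell(t)=1$ if $d\ge3$ and $\ell(t)=\log(\e+t)$ if $d=2$, and let $n(t)=t/\ell(t)$. In our notation, the predictions of \cite{RMB1} are that there are non-degenerate functions $F_1$ and $F_2$ such that, as $t\to\infty$,
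\begin{eqnarray}
\E\,\Pi\big(t,t+s\,n(t)^{1-a}\big)&\longrightarrow&F_1(s),\label{P1}\\
n(t)^{\alpha}\,\E\big[1-\Pi\big(t,t+s\,n(t)^{1-2a}\big)\big]&\longrightarrow&F_2(s)\qquad\hbox{if }\alpha<a<1/2.\label{P2}
\end{eqnarray}
They were derived from a hypothesis of partial equilibrium and tested by simulation.

In dimension one, Ben Arous and \v{C}ern\'y \cite{BAC1} proved the analogue of \eqref{P1} for every $a$. In higher dimensions the function $\Pi$ is understood in the symmetric case $a=0$, by work of Ben Arous, \v{C}ern\'y and Mountford \cite{BACM} for $d=2$ and of \v{C}ern\'y \cite{Ce1} for $d\ge3$. See also the survey \cite{BAC2}, Fontes and Mathieu \cite{FM} for the depth of the occupied trap, and Noda \cite{No} for subaging on resistance metric spaces.

For $a>0$ and $d\ge2$, the known results concern the time scale $t$. Convergence to fractional kinetics is due to Barlow and \v{C}ern\'y \cite{BC}, Mourrat \cite{Mo} and \v{C}ern\'y \cite{Ce2}. Gayrard and \v{S}vejda \cite{GS} proved the arcsine law for the probability of being at the same site at two times. These theorems do not determine $\Pi$, which depends on the neighbours of the occupied trap at a fixed time. To our knowledge \eqref{P1} was open for $a>0$ and $d\ge2$, and \eqref{P2} had not been proved in any dimension.

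We shall establish \eqref{P1} for almost every environment, and \eqref{P2} for all $a>\alpha$. The main difficulty in \eqref{P2} is that it asks for the exact asymptotics of a polynomially small probability at a fixed time.

The results are stated and proved in Section 2. In Section 3 we check the predicted tails of $F_1$ and $F_2$, show that \eqref{P2} is not self-averaging for $d\le3$, and mention what remains open. We rely on the heat kernel estimates of Barlow and Deuschel \cite{BD} and on the limit theorem for the clock in \cite{GS}. The idea of describing a deep trap by the capacity of its neighbourhood comes from \cite{BC,Mo}.

\section{Main results}

\subsection{Statements}

We first recall some facts about the variable speed walk. Give the edge $xy$ the conductance $\mu_{xy}=\tau_x^a\tau_y^a\ge1$, and set
$$Lf(x)=\sum_{y\sim x}\mu_{xy}(f(y)-f(x)),\qquad \cE(f)=\sum_{{\rm edges}\ xy}\mu_{xy}(f(y)-f(x))^2 .$$
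Let $Y$ be the walk with generator $L$, let $g_s(x,y)$ be its symmetric transition function, and let $A(s)=\int_0^s\tau_{Y_r}\d r$. Then $X=Y\circ A^{-1}$. We write $\sigma_x\tau=(\tau_{x+y})_{y\in\Z^d}$. Under the averaged law, the process $\sigma_{Y_s}\tau$ is stationary and ergodic. The constants $c,C>0$ below may depend on fixed parameters, but never on the environment, $n$, $t$ or $\delta$. We use three published results.

\begin{itemize}
\item[(Y1)] $Y$ does not explode and $g_s(x,y)\le Cs^{-d/2}$. For almost every $\tau$, the diffusively rescaled walk converges in law to a Brownian motion.
\item[(Y2)] Let $d=2$. There is a constant $\kappa\in(0,\infty)$ such that $s\,g_s(0,0)\to1/(\alpha\kappa)$ a.s. There is a random variable $U\ge1$ with $\P(U>r)\le C\exp(-r^c)$ such that $g_s(0,0)\ge c/s$ for $s\ge U$.
\item[(Y3)] There is a constant $\gamma'>0$ such that, for almost every $\tau$ and all $p,s>0$,
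$$\lim_{n\to\infty}E_0\exp\Big(-\frac{p\,A(sn^\alpha\ell(n))}{n\ell(n)}\Big)=\exp(-s\gamma'p^\alpha).$$
\end{itemize}

Facts (Y1) and (Y2) are contained in Theorems 1.1, 1.2 and 5.14 of \cite{BD}. These apply to our conductances by Theorem 6.1 there; see also \cite{BC}. The hypothesis of that theorem compares the graph distance with the first passage metric with edge lengths $\mu_{xy}^{-1/2}$, and it holds here by counting paths: for $M$ large, with probability at least $1-C\e^{-cj}$, every self-avoiding path of length $j$ from a given site has at least $j/2$ edges of conductance at most $M^{2a}$. Fact (Y3) is the one-dimensional marginal in Theorem 1.5 of \cite{GS}.

Fix a neighbour $b$ of the origin, and let $S_1=\{0\}$ and $S_2=\{0,b\}$. We write $\bar S$ for the union of a set $S$ and its neighbours. For $i=1,2$, put $\kappa_i=\kappa$ if $d=2$, and
$$\kappa_i=\inf\{\cE(f):f\hbox{ has finite support and }f=1\hbox{ on }\bar S_i\}\qquad\hbox{if }d\ge3 .$$
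The variable $\kappa_i$ depends only on the depths outside $S_i$. We shall see that it is bounded below and has moments of all orders. Set
$$\gamma=\Gamma(1+\alpha)\Gamma(1-\alpha)\,\E\kappa_1^{1-\alpha},\qquad I_s(x)=\int_0^sr^{\alpha-1}\e^{-x(s-r)}\d r .$$
For $v\in(0,\infty)^{S_i}$ write $|v|=\sum_yv_y$ and $\pi(\d v)=\prod_y\alpha v_y^{-\alpha-1}\d v_y$. If $f$ is a function of $v$ and of the depths outside $S_i$, define for $s>0$
$$\Q^i_s(f)=\frac1{\gamma\Gamma(\alpha)}\int\frac{v_0}{|v|}\,\E\big[f(v,\tau)\,\kappa_iI_s(\kappa_i/|v|)\big]\,\pi(\d v).$$
Its Laplace transform in $s$ is
\begin{equation}\label{LQ}
\int_0^\infty p\e^{-ps}\Q^i_s(f)\,\d s=\frac1{\gamma p^\alpha}\int\E\Big[f(v,\tau)\frac{\kappa_i\,pv_0}{\kappa_i+p|v|}\Big]\pi(\d v).
\end{equation}
Substituting $v=\kappa_1w$ shows that $\Q^1_1$ is a probability measure with a simple description. The depths outside the origin have density $\kappa_1^{1-\alpha}/\E\kappa_1^{1-\alpha}$ with respect to $\P$, and $v=\kappa_1W$, where $W$ is independent of them and has density
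\begin{equation}\label{W}
\frac{w^{-\alpha-1}I_1(1/w)}{\Gamma(\alpha)^2\Gamma(1-\alpha)},\qquad w>0 .
\end{equation}
Moreover $\Q^1_s$ is the image of $\Q^1_1$ under $v\mapsto sv$.

\begin{theorem}\label{T1}
Let $d\ge2$ and $0<a\le1$. For almost every $\tau$, the law under $P_0$ of
$$\big(\tau_{X_t}/n(t),\ (\tau_{X_t+y})_{y\ne0}\big)$$
converges weakly to $\Q^1_1$ as $t\to\infty$, in the product topology. In particular, for almost every $\tau$ and all $s>0$,
$$\Pi\big(t,t+s\,n(t)^{1-a}\big)\longrightarrow F_1(s):=\Q^1_1\Big(\exp\Big(-s\,v^{a-1}\sum_{y\sim0}\tau_y^a\Big)\Big).$$
\end{theorem}

\begin{theorem}\label{T2}
Let $d\ge2$ and $\alpha<a\le1$. For every $s>0$, as $t\to\infty$,
$$n(t)^\alpha\,\E\big[1-\Pi\big(t,t+s\,n(t)^{1-2a}\big)\big]\longrightarrow F_2(s):=2d\;\Q^2_1\big(1-\exp(-s\,v_0^{a-1}v_b^a)\big),$$
and $0<F_2(s)<\infty$.
\end{theorem}

The proofs occupy the remainder of this section. We first compute the law of the environment seen from $X$ at an exponential time, where a deep trap is a local perturbation of a resolvent. We then pass to fixed times, using that the trap is frozen in windows much shorter than the age.

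\subsection{A priori estimates}

Let $q_t(x,y)=P_x(X_t=y)/\tau_y$, which is symmetric, and let $\varphi_t(x)=\sum_zq_t(x,z)$. By translation invariance, for $F\ge0$,
\begin{equation}\label{ann}
\E E_0F(\sigma_{X_t}\tau)=\E[\tau_0\varphi_t(0)F(\tau)].
\end{equation}
The Laplace transform of $q_t$ is the Green function $G_\lambda=(\lambda\tau-L)^{-1}$. Let $\Delta$ be the lattice Laplacian and $\bar G(\lambda)=(\lambda-\Delta)^{-1}(0,0)$. Since $\mu\ge1$ and $\tau\ge1$, comparison of quadratic forms gives
$$G_\lambda(x,y)\le\bar G(\lambda)\le\min\{1/\lambda,\ C\ell(1/\lambda)\}.$$
The inequality $\e^{-tx}\le(1+tx)^{-1}$ and the spectral theorem give $q_t\le t^{-1}G_{1/t}$ as quadratic forms. In particular
\begin{equation}\label{qb}
q_t(x,y)\le C\ell(t)/t .
\end{equation}

\begin{lemma}\label{L1}
For all $t>0$ and all events $B$, we have $\E[\varphi_t(0);B]\le C\,n(t)^{\alpha-1}\,\P(B)^{1/4}$.
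\end{lemma}

\proof Put $\lambda=1/t$ and $w=(\lambda\tau-\Delta)^{-1}1$, so that $0\le w\le1/\lambda$. Multiply the equation $\lambda\tau w-\Delta w=1$ by $w$ and take expectations. This gives $\lambda\E[\tau_0w(0)^2]\le\E w(0)$.

Let $\tilde w\ge w$ be the same function with $\tau_0$ replaced by $1$. It is independent of $\tau_0$, and the resolvent identity shows that $w(0)\ge\tilde w(0)/(1+\lambda\tau_0\bar G)$, where $\bar G=\bar G(\lambda)$. Hence
$$\E\Big[\frac{\lambda\tau_0}{(1+\lambda\tau_0\bar G)^2}\Big]\,\E w(0)^2\le\E w(0).$$
Restricting to $1\le\lambda\tau_0\bar G\le2$, the first factor is at least $c\lambda^\alpha\bar G^{\alpha-1}$. Thus $\|w(0)\|_2\le C\lambda^{-\alpha}\bar G^{1-\alpha}$.

Now kill the walk when it leaves a finite box $\mathbb B$. The resulting kernel $q^{\mathbb B}_t$ is positive semidefinite, and as a quadratic form it is at most $\lambda(\lambda\tau-\Delta)^{-1}$ with Dirichlet conditions. Writing $\beta(x)=\1_B(\sigma_x\tau)$, the Cauchy--Schwarz inequality yields
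$$\sum_{x,z\in\mathbb B}\beta(x)q_t^{\mathbb B}(x,z)\le\lambda\Big(\sum_{x\in\mathbb B}\beta(x)w(x)\Big)^{1/2}\Big(\sum_{x\in\mathbb B}w(x)\Big)^{1/2}.$$
Take expectations, divide by $|\mathbb B|$ and let $\mathbb B$ increase to $\Z^d$. We get
$$\E[\varphi_t(0);B]\le\lambda\big(\E[w(0);B]\,\E w(0)\big)^{1/2}\le\lambda\|w(0)\|_2\,\P(B)^{1/4},$$
which proves the claim. \QED

From now on $n$ is a large real parameter, $\ell=\ell(n)$ and $m=n^\alpha\ell$. We fix $p>0$ and $\theta\ge0$, and put
$$\lambda=\frac p{n\ell},\qquad V_x=\lambda\tau_x+\frac\theta m,\qquad G=(V-L)^{-1}.$$
Thus $G$ is the Green function of $Y$ killed at rate $V$, and $G=G_\lambda$ if $\theta=0$. For $\theta>0$ we also put $R=(\theta/m-L)^{-1}$, so that $G\le R$. Let $\zeta$ be the killing time and $u(x)=\sum_zG(x,z)=E_x\zeta$. We have $\sum_zG(x,z)V_z=1$, and Lemma \ref{L1} gives
\begin{equation}\label{UI}
\E[u(0);B]\le Cm\,\P(B)^{1/4}.
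\end{equation}

For a finite set $K$, let $H_K(z)$ be the probability that $Y$, started at $z$, hits $K$ before time $\zeta$. The last exit decomposition reads
\begin{equation}\label{eq}
H_K(z)=\sum_{x\in K}G(z,x)e_K(x),
\end{equation}
where the equilibrium measure $e_K\ge0$ has total mass
$$\cp(K)=\inf\Big\{\cE(f)+\sum_xV_xf(x)^2:f=1\hbox{ on }K\Big\}.$$
This capacity is subadditive in $K$, and $\cp(\{x\})=1/G(x,x)$.

To deal with large conductances, we surround a finite set $\Lambda$ by a random set $D=D(\Lambda)$. Fix a large constant $M$. Consider the sites that can be reached from $\Lambda$ by steps of length at most $2$ landing on sites of depth larger than $M$. Let $D$ consist of $\Lambda$, of these sites, and of all their neighbours. Then:
\begin{itemize}
\item $D$ contains $\bar\Lambda$ and is determined by the depths outside $\Lambda$;
\item both ends of an edge leaving $D$ lie outside $\Lambda$ and have depth at most $M$;
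\item $\P(x\in D)\le C\e^{-c|x|}$, by counting paths, so $|D|$ has moments of all orders.
\end{itemize}
Using $\1_D$ as a test function, we see that $c\le\kappa_i\le C|D(\bar S_i)|$ and $1/R(0,0)\le C|D(\{0\})|$.

\begin{lemma}\label{L2}
{\rm(i)} We have $\ell\,\cp(\bar S_i)\to\kappa_i$, and also $\ell/G(0,0)\to\kappa$ if $d=2$. These limits hold in probability, and almost surely when $n$ runs through the powers of $2$.

{\rm(ii)} If $d=2$, then $\P\big(G_{1/h}(0,0)<c\log h\big)\le Ch^{-c}$ for all $h\ge2$.
\end{lemma}

\proof For $d\ge3$, part (i) follows from the variational formulas, because $V_x\to0$ for each $x$. So let $d=2$.

Let $\mathcal D$ be the union of the sets $D(\{z\})$ over all $z$ with $\tau_z>n$. Then $\P(0\in\mathcal D)\le Cn^{-\alpha}$, and the edges entering $\mathcal D$ have conductance at most $M^{2a}$. By stationarity, the averaged probability that $Y$ visits $\mathcal D$ before time $T\ge1$ is at most $CTn^{-\alpha}$. Since also $\E[V_0;\tau_0\le n]\le C/m$, we obtain
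$$\E P_0(\zeta\le T)\le CTn^{-\alpha}.$$
On the other hand $\E P_0(\zeta>T)\le Cm/T$ by \eqref{UI}. The Markov property and (Y1) give, for $T\ge2$,
\begin{equation}\label{sand}
-C\log T\;P_0(\zeta\le T)\le G(0,0)-\int_0^Tg_s(0,0)\d s\le C\ell\,P_0(\zeta>T).
\end{equation}
Apply the lower bound with $T=mn^{-\delta}$ and the upper bound with $T=mn^\delta$. Use (Y2) and the Borel--Cantelli lemma, and let $\delta\to0$. This shows that $G(0,0)/\ell\to1/\kappa$.

By \eqref{eq}, $1/\cp(\bar S_i)$ is a weighted average of $G(0,\cdot)$ over $\bar S_i$. As $\cE(G(0,\cdot))\le G(0,0)\le C\ell$ and $\mu\ge1$, this average is $G(0,0)+O(\sqrt\ell)$. This proves (i).

For (ii), take $p=1$, $\theta=0$, $n\ell=h$ and $T=n^{\alpha/2}$ in \eqref{sand}. By (Y2), the integral is at least $c\log T$ unless $U>\sqrt T$. By Markov's inequality, $P_0(\zeta\le T)\le n^{-\alpha/4}$ except with probability $Cn^{-\alpha/4}$. \QED

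The next estimate bounds the density in \eqref{ann} uniformly over the local configuration, however unlikely that configuration is.

\begin{lemma}\label{L3}
Let $\Lambda$ be a finite set containing $0$, and let $\eta\in(0,1)$. For $t$ large and $n=n(t)$,
\begin{equation}\label{dom}
\E[\tau_0\varphi_t(0)\mid\tau_\Lambda]\le Cn^\alpha\min\{1,(\tau_0/n)^{1-\eta}\}.
\end{equation}
If the event $B$ depends only on the depths outside $\Lambda$, then
\begin{equation}\label{domB}
\E[\tau_0\varphi_t(0)\1_B\mid\tau_\Lambda]\le Cm\,\P(B)^{1/8}.
\end{equation}
\end{lemma}

\proof Let $T_D$ be the hitting time of $D=D(\Lambda)$ by $X$, and let $\nu(\d s)=\sum_zP_z(T_D\in\d s)$. This random measure is independent of $\tau_\Lambda$. Since $\tau_0\varphi_t(0)=\sum_zP_z(X_t=0)$, the strong Markov property and \eqref{qb} give
\begin{equation}\label{fp}
\tau_0\varphi_t(0)\le\int_{[0,t]}\min\Big\{1,\frac{C\tau_0\ell(t)}{t-s}\Big\}\,\nu(\d s).
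\end{equation}
The measure $\nu$ has an atom of mass $|D|$ at $0$. On $(0,\infty)$ its density is at most $\sum\mu_{xy}\varphi_s(y)$, where the sum is over the edges with $x\in D$ and $y\notin D$. These conductances are bounded. Applying Lemma \ref{L1} at each site $y$ and using the tail of $D$, we get for every event $B$
\begin{equation}\label{nu1}
\E[\nu(\d s);B]\le C\,\P(B)^{1/8}\big(\delta_0(\d s)+n(s)^{\alpha-1}\d s\big).
\end{equation}
This implies \eqref{domB}.

We claim next that, for $r\ge0$ and $h\ge2$,
\begin{equation}\label{nu2}
\E\,\nu((r,r+h])\le\frac C{\ell(h)}\int_0^\infty\e^{-s/h}\,n(r+s)^{\alpha-1}\d s .
\end{equation}
For $d\ge3$ this follows from \eqref{nu1}. For $d=2$, let $B$ be the event that $G_{1/h}(x,x)<c\log h$ for some $x\in D$. By Lemma \ref{L2}(ii), the tail of $D$ and Cauchy--Schwarz, $\P(B)\le Ch^{-c}$. So \eqref{nu1} takes care of $B$. By the strong Markov property,
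$$\e^{-1}G_{1/h}(x,x)\sum_zP_z(X\hbox{ visits }x\hbox{ during }[r,r+h])\le\int_0^\infty\e^{-s/h}\varphi_{r+s}(x)\,\d s .$$
On the complement of $B$ we sum this over $x\in D$ and use Lemma \ref{L1} again. This proves \eqref{nu2}.

In particular $\E\nu([0,t])\le Cn^\alpha$. This gives \eqref{dom} when $v=\tau_0/n$ is at least $1/8$. Suppose that $v<1/8$. The interval $[0,t/2]$ contributes at most $Cvn^\alpha$ to the conditional expectation of \eqref{fp}. Cover $(t/2,t]$ by the intervals $(t-(j+1)h,t-jh]$, where $h=2\tau_0\ell(t)=2vt$ and $0\le j\le t/(2h)$. On the $j$-th interval the integrand is at most $C/(j+1)$. By \eqref{nu2}, these intervals together contribute at most
$$C\,\frac{hn^{\alpha-1}}{\ell(h)}\log\frac th\le Cvn^\alpha\log^2(1/v),$$
where we used $\ell(t)/\ell(h)\le1+\log(t/h)$. \QED

\subsection{Inserting a deep trap}

In this subsection $S=S_i$ with $i=1$ or $2$, $K=\bar S$, and $\ve\in(0,1)$ is fixed. For $v\in[\ve,1/\ve]^S$, let $\tau'$ be the environment obtained by replacing $\tau_y$ by $nv_y$ for each $y\in S$. Quantities computed in $\tau'$ carry a prime. We write $\tau(S)=\sum_{y\in S}\tau_y$. Observe that $H_K$ does not depend on the depths in $S$, and that
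\begin{equation}\label{capp}
\ell\,\cp'(K)=\ell\,\cp(K)+p|v|-p\,\tau(S)/n .
\end{equation}
Indeed, a function equal to $1$ on $K$ has no gradient along the edges touching $S$.

\begin{lemma}\label{L4}
Uniformly in the environment and in $v\in[\ve,1/\ve]^S$, $y\in S$ and $z\in\Z^d$,
$$\lambda\tau'_y\,G'(z,y)=H_K(z)\Big(\frac{pv_y}{\ell\,\cp'(K)}+O(n^{-a/2})\Big).$$
\end{lemma}

\proof The function $f=G'(\cdot,y)$ satisfies $\cE'(f)\le f(y)\le C\ell$. Any two sites of $K$ are joined by at most three edges of conductance at least $(\ve n)^a$. So the oscillation of $f$ on $K$ is $O(\ell^{1/2}n^{-a/2})$. By \eqref{eq} at the site $y$, the number $1/\cp'(K)$ is a weighted average of $f$ over $K$. Since $\lambda\tau'_y=pv_y/\ell$, the claim follows for $z\in K$. For other $z$, apply the strong Markov property on hitting $K$. \QED

\begin{proposition}\label{Pr1}
For every $p>0$ and $\theta\ge0$, we have $\E u(0)/m\to(\theta+\gamma p^\alpha)^{-1}$.

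Furthermore, let $f_n(v,\tau)$ be uniformly bounded functions which vanish unless $v\in[\ve,1/\ve]^S$ and which do not depend on the depths in $S$. Assume that $f_n(v,\cdot)\to f(v,\cdot)$ in probability for each $v$. Then, for $y\in S$,
\begin{equation}\label{lap}
n^{\alpha(i-1)}\,\E\big[\lambda\tau_y\,u(y)\,f_n(\tau_S/n,\tau)\big]\longrightarrow\frac1{\theta+\gamma p^\alpha}\int\E\Big[f(v,\tau)\frac{\kappa_i\,pv_y}{\kappa_i+p|v|}\Big]\pi(\d v).
\end{equation}
\end{proposition}

\proof Solving $(V-L)u=1$ in a box with Dirichlet conditions gives a function whose energy is at most its sum. Letting the box grow as in Lemma \ref{L1}, we find $\E(u(x)-u(0))^2\le\E u(0)\le Cm$ for $x\sim0$. Hence $\E|u(x)-u(0)|=o(m)$ for every fixed $x$.

It follows that if $\xi_n$ are uniformly bounded and converge in probability to $\xi$, then
\begin{equation}\label{ind}
\E[u(0)\xi_n]=\E u(0)\,\E\xi+o(m).
\end{equation}
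Indeed, by \eqref{UI} we may replace $\xi_n$ by $\xi$. Next, $\E[u(0)\xi]=\E[u(0)\,\xi\circ\sigma_x]+o(m)$ for each $x$. Average over $x$ in a large fixed box, and conclude by the ergodic theorem and \eqref{UI}.

Integrating over the depths in $S$, the left side of \eqref{lap} equals
$$n^{-\alpha}\int\E\big[\lambda\tau_y'\,u'(y)\,f_n(v,\tau)\big]\,\pi(\d v).$$
The variable inside the expectation does not depend on $\tau_S$. We may therefore condition on the event $\{\tau(S)\le\ve n\}$, whose probability tends to $1$ and on which $\cp'(K)\ge\cp(K)$.

Sum Lemma \ref{L4} over $z$. By \eqref{nu1} with $\Lambda=S$,
$$\E\sum_zH_K(z)\le\E\int\e^{-\lambda s}\nu(\d s)\le Cm,$$
so the error term contributes $O(\ell n^{-a/2})$. By \eqref{eq}, the main term is the expectation of
$$f_n(v,\tau)\,pv_y\sum_{x\in K}\frac{u(x)}m\,\frac{e_K(x)}{\cp'(K)}.$$
The last fraction is at most $1$, so we may replace $u(x)$ by $u(0)$. Moreover $\cp(K)/\cp'(K)\to\kappa_i/(\kappa_i+p|v|)$ in probability, by Lemma \ref{L2} and \eqref{capp}. Now \eqref{ind} proves \eqref{lap} up to an error $o(1)$, with $\E u(0)/m$ in place of $(\theta+\gamma p^\alpha)^{-1}$.

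It remains to find the limit of $\E u(0)/m$. Taking expectations in $\sum_zG(0,z)V_z=1$ gives
$$\E[\lambda\tau_0u(0)]+\theta\,\E u(0)/m=1 .$$
By \eqref{ann} and \eqref{dom} with $\eta<1-\alpha$, the averaged law of $\tau_{X_t}/n(t)$ is tight in $(0,\infty)$ as $t\to\infty$. Since $u\le\int_0^\infty\e^{-\lambda t}\varphi_t\,\d t$, the event $\{\tau_0/n\notin[\ve,1/\ve]\}$ contributes arbitrarily little to the first term when $\ve$ is small. On its complement we use what we have just proved, with $i=1$. As
$$\int\E\Big[\frac{\kappa_1pv}{\kappa_1+pv}\Big]\pi(\d v)=\gamma p^\alpha,$$
we conclude that $(\theta+\gamma p^\alpha)\,\E u(0)/m\to1$. \QED

For $\theta>0$, (Y3) shows that $u(0)/m\to(\theta+\gamma'p^\alpha)^{-1}$ almost surely. As $u(0)/m\le1/\theta$, Proposition \ref{Pr1} implies $\gamma'=\gamma$. Now $\sum_zG(0,z)\Psi(\sigma_z\tau)=E_0\int_0^\zeta\Psi(\sigma_{Y_s}\tau)\d s$, and $\zeta$ is bounded by an independent exponential time of mean $m/\theta$. The ergodic theorem for $\sigma_{Y_s}\tau$ therefore gives, for every bounded measurable $\Psi$ and every $\theta>0$,
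\begin{equation}\label{erg}
\frac1m\sum_zG(0,z)\Psi(\sigma_z\tau)\longrightarrow\frac{\E\Psi}{\theta+\gamma p^\alpha}\qquad\hbox{a.s.}
\end{equation}

We next make precise the statement that a deep trap is frozen. Say that $S$ is {\it typical} if $\tau_y/n\in[\ve,1/\ve]$ for $y\in S$, and $\tau_y\le1/\ve$ for all $y$ at distance $1$ or $2$ from $S$. Put
$$\cp^\circ=\inf\Big\{\cE(f)+n^{-1/2}\sum_{y\notin S}\tau_yf(y)^2:f=1\hbox{ on }K\Big\},$$
which does not depend on $\tau_S$. If $d\ge3$ and $S$ is typical, the test function $\1_K$ shows that $\cp^\circ\le C$. In that case we let $B_n$ be the empty event. If $d=2$, let $B_n=\{\ell\,\cp^\circ>C_0\}$. Since $\cp^\circ\le\sum_{y\in K}1/G_{n^{-1/2}}(y,y)$, Lemma \ref{L2}(ii) lets us fix $C_0$ so that
\begin{equation}\label{Bn}
\P(B_n)\le Cn^{-c}.
\end{equation}

\begin{lemma}\label{L5}
Let $\delta\in(0,1)$ and let $n$ be large enough. If $S$ is typical and $B_n$ does not occur, then
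$$\tau(S)\,q_r(x,y)\ge1-C\delta\qquad\hbox{for all }x,y\in S\hbox{ and }r\in[\delta n\ell,2\delta n\ell].$$
\end{lemma}

\proof Let $P^X_r$ be the semigroup of $X$, which is self-adjoint on the space $L^2(\tau)$ of functions on $\Z^d$. The seminorm $J(f)=\langle f,f-P^X_rf\rangle_\tau^{1/2}$ satisfies $J(f)^2\le\min\{\|f\|_\tau^2,\ r\cE(f)\}$. Write $\1_S=f-f\1_{S^c}$ with $f=1$ on $K$, and optimize over $f$. This gives
$$\sum_{x\in S}\tau_xP_x(X_r\notin S)=J(\1_S)^2\le2\max\{r,\sqrt n\}\,\cp^\circ\le C\delta n .$$
Thus $\sum_{y\in S}\tau_yq_r(x,y)\ge1-C\delta$ for $x\in S$, which settles the case $i=1$. For $i=2$, the spectral theorem gives $\cE(q_r(x,\cdot))\le1/(r\tau_x)$. Therefore
$$|q_r(x,0)-q_r(x,b)|\le(r\tau_x\mu_{0b})^{-1/2}=o(1/n),$$
and the claim follows. \QED

\subsection{Proof of Theorem \ref{T1}}

Here $S=S_1$, $K=\bar S_1$ and $\theta>0$, and $n$ runs through the powers of $2$ until the last paragraph. Let $\Lambda$ be a cube centred at $0$ which contains the sites within distance $2$ of $0$. Let $f$ be a continuous function of $v$ and $(\tau_y)_{y\in\Lambda\setminus\{0\}}$, with values in $[0,1]$ and compact support. Choose $\ve$ so that $f(\tau_0/n,\tau)$ vanishes unless $S$ is typical. We study
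$$Z_n=\sum_xG(0,x)\,\lambda\tau_x\,f(\tau_x/n,\sigma_x\tau)\in[0,1].$$

Realize each $\tau_x$ as the largest atom of a Poisson process on $(1,\infty)$ which has on average $-\log(1-r^{-\alpha})$ atoms above $r$. Let $\cG_n$ be generated by the atoms below $\ve n$ at all sites. These $\sigma$-fields increase with $n$ and together determine $\tau$. Given $\cG_n$, the depths are independent. With probability $\rho=(\ve n)^{-\alpha}$ the site $x$ is {\it deep}, and then $\tau_x$ has the law of $\tau_0$ conditioned to exceed $\ve n$. Otherwise $\tau_x$ takes a $\cG_n$-measurable value.

\medskip\noindent{\bf Step 1: $Z_n-\E[Z_n\mid\cG_n]\to0$ almost surely.}
Enumerate the sites as $y_1,y_2,\ldots$. Let $\cF_j$ be generated by $\cG_n$ and $\tau_{y_1},\ldots,\tau_{y_j}$, and let $N_j=\E[Z_n\mid\cF_j]-\E[Z_n\mid\cF_{j-1}]$. Let $H_j$ be the probability that $Y$, started at $0$, hits $y_j+\Lambda$ before an independent exponential time of mean $m/\theta$. It does not depend on $\tau_{y_j}$.

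The variable $Z_n$ is the expectation of a function of the place and cause of killing. So changing $\tau_{y_j}$ changes $Z_n$ by at most $H_j$. Hence
$$|N_j|\le(\1_{\{y_j\ {\rm deep}\}}+\rho)\,\E[H_j\mid\cF_{j-1}],$$
and $\E[N_j^k\mid\cF_{j-1}]\le C\rho\,\E[H_j^k\mid\cF_{j-1}]$ for $k=2,4$. We use Rosenthal's inequality for martingales, together with the bound $\|\sum\E[\xi_j\mid\cF_{j-1}]\|_2\le C\|\sum\xi_j\|_2$ for $\xi_j\ge0$ (see \cite{Bu} for both). They give
\begin{equation}\label{ros}
\E\big(Z_n-\E[Z_n\mid\cG_n]\big)^4\le C\,\E\Big(\rho\sum_jH_j^2\Big)^2+C\rho\,\E\sum_jH_j^4 .
\end{equation}

Put $\xi_z=1/R(z,z)$. The probability of hitting $z$ before the exponential time is $R(0,z)\xi_z\le1$. So for any threshold $\xi^*$ and $k=2,4$,
$$\sum_jH_j^k\le C(\xi^*)^k\sum_zR(0,z)^k+C\,\Xi,\qquad\hbox{where }\Xi=\sum_zR(0,z)\,\xi_z\1_{\{\xi_z>\xi^*\}}.$$
Take $\xi^*=n^{\alpha/8}$ if $d\ge3$, and $\xi^*=C/\ell$ with $C$ large if $d=2$. The variable $\xi_0$ has bounded moments of all orders, and Lemma \ref{L2}(ii) applies since $R\ge G_{\theta/m}$. Thus $\E[\xi_0^2;\xi_0>\xi^*]\le Cn^{-c}$ in both cases. By Jensen's inequality and stationarity, $\E(\rho\,\Xi)^2\le C\ell^2n^{-c}$.

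By (Y1) and Minkowski's inequality,
$$\Big(\sum_zR(0,z)^k\Big)^{1/k}\le C\int_0^\infty\e^{-\theta s/m}\min\{1,s^{-(1-1/k)d/2}\}\,\d s .$$
If $d=2$, this gives $\sum_zR(0,z)^k\le Cm$, so that $\rho\sum_jH_j^k\le C\ell^{1-k}+C\rho\,\Xi$. If $d\ge3$, it gives $\sum_zR(0,z)^2\le C\sqrt m$, so that $\rho\sum_jH_j^4\le\rho\sum_jH_j^2\le Cn^{-\alpha/4}+C\rho\,\Xi$. In both cases \eqref{ros} is $O(\log^{-2}n)$, which is summable along the powers of $2$.

\medskip\noindent{\bf Step 2: a lower bound for the conditional mean.}
In the $x$-th term of $Z_n$, integrate first over $\tau_x$ given $\cG_n$ and the other depths. By Lemma \ref{L4} and \eqref{capp}, we get $\E[Z_n\mid\cG_n]\ge\E[Z_n'\mid\cG_n]$, where
$$Z_n'=n^{-\alpha}\sum_xH_{x+K}(0)\,\psi_n(\sigma_x\tau),\qquad\psi_n=\int f(v,\tau)\Big(\frac{pv}{\ell\,\cp(K)+pv}-Cn^{-a/2}\Big)_+\pi(\d v).$$
By Lemma \ref{L2}, $\psi_n$ converges almost surely to $\psi=\int f(v,\tau)\,pv/(\kappa_1+pv)\,\pi(\d v)$.

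There are weights $\tilde e_n(y)\ge0$, $y\in K$, which converge almost surely to weights of total mass $\kappa_1$ and satisfy
$$H_K(z)\ge\ell^{-1}\sum_{y\in K}G(z,y)\,\tilde e_n(y)\qquad\hbox{for all }z.$$
For $d\ge3$, take the equilibrium measure of $K$ for the walk without killing, which is at most $e_K$. For $d=2$, take the mass $\ell/G(0,0)$ at the origin and use $H_K\ge H_{\{0\}}$. It follows that
$$Z_n'\ge\frac1m\sum_zG(0,z)\Psi_n(\sigma_z\tau),\qquad\hbox{where }\Psi_n=\sum_{y\in K}(\tilde e_n(y)\psi_n)\circ\sigma_{-y}.$$
The functions $\Psi_n$ converge almost surely to a limit with expectation $\E[\kappa_1\psi]$. Apply \eqref{erg} to $\min\{j,\inf_{n\ge2^j}\Psi_n\}$ and let $j\to\infty$. This gives $\liminf Z_n'\ge z^*$ almost surely, where $z^*=\E[\kappa_1\psi]/(\theta+\gamma p^\alpha)$.

So $\min\{Z_n',z^*\}\to z^*$ boundedly and almost surely. Since $(\cG_n)$ is a filtration, the same holds for its conditional expectation given $\cG_n$ (Hunt's lemma). Together with Step 1, this yields $\liminf Z_n\ge z^*$ almost surely.

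\medskip\noindent{\bf Step 3: exponential times.}
Let $\Q_{s,n}$ be the law under $P_0$ of $(\tau_{X_t}/n,(\tau_{X_t+y})_{y\ne0})$ at time $t=sn\ell$. Since $G_\lambda\ge G$, we have $\int_0^\infty p\e^{-ps}\Q_{s,n}(f)\d s\ge Z_n$. Letting $\theta\to0$ and comparing with \eqref{LQ}, we find
$$\liminf_n\int_0^\infty p\e^{-ps}\Q_{s,n}(f)\,\d s\ge\int_0^\infty p\e^{-ps}\Q^1_s(f)\,\d s .$$
Almost surely this holds for all rational $p$, all $\Lambda$ and a countable dense set of $f$, hence for all $f$ as above. The measures on both sides are probability measures. So they converge weakly, and the lower limit is a limit with equality. By the continuity theorem for Laplace transforms, the integral of $s\mapsto\Q_{s,n}(f)$ over any bounded interval converges to that of $s\mapsto\Q_s^1(f)$.

\medskip\noindent{\bf Step 4: fixed times.}
Let $\mathcal B_n$ be the set of sites $x$ with $\tau_x/n\in[\ve,1/\ve]$ and $\sigma_x\tau\in B_n$. Take $p=1$. Since $\sum_x(G_\lambda-G)(0,x)\lambda\tau_x=\theta u(0)/m$, we have
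$$\int_0^\infty\e^{-s}P_0(X_{sn\ell}\in\mathcal B_n)\,\d s\le\frac1{\ve\ell}\sum_{x\in\mathcal B_n}R(0,x)+\frac{\theta u(0)}m .$$
By \eqref{Bn}, the first term on the right has expectation $O(n^{-c})$, so it tends to $0$ almost surely. The second tends to $\theta/(\theta+\gamma)$, and $\theta$ is arbitrary. So the left side tends to $0$ almost surely, simultaneously for all rational $\ve$.

Let $s_n\to s>0$. For small $\delta$ and $r\in[\delta,2\delta]$, Lemma \ref{L5} and the Markov property give
$$\Q_{s_n,n}(f)\ge(1-C\delta)\big(\Q_{s_n-r,n}(f)-P_0(X_{(s_n-r)n\ell}\in\mathcal B_n)\big).$$
Average over $r$, let $n\to\infty$, and then let $\delta\to0$. We get $\liminf\Q_{s_n,n}(f)\ge\Q^1_s(f)$ for all $f$ as above. Hence $\Q_{s_n,n}$ converges weakly to $\Q^1_s$. The argument applies equally along subsequences.

Finally, given $t$, let $n$ be the power of $2$ with $n\le n(t)<2n$. Every sequence of times tending to infinity has a subsequence along which $n(t)/n$ and $t/(n\ell)$ converge to the same $s\in[1,2]$. The scaling property of $\Q^1_s$ now gives the first assertion. The second follows because
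$$\Pi(t,t+h)=E_0\exp\Big(-h\,\tau_{X_t}^{a-1}\sum_{y\sim0}\tau_{X_t+y}^a\Big).\eqno\Box$$

\subsection{Proof of Theorem \ref{T2}}

Now $S=S_2$, $\theta=0$ and $n=n(t)$. Thus $t=s_nn\ell$ with $s_n\to1$. Put $\Phi(v)=1-\exp(-sv_0^{a-1}v_b^a)$, and for an event $B$ let
$$\mathcal I_t(B)=n^\alpha\,\E\big[\tau_0\varphi_t(0)\,\Phi(\tau_S/n);B\big].$$
The function $x\mapsto1-\e^{-x}$ is increasing and subadditive. For large $n$, the $2d$ events that a given edge at the origin is typical are disjoint. So by \eqref{ann} and symmetry,
\begin{equation}\label{two}
2d\,\mathcal I_t(S\hbox{ typical})\le n^\alpha\,\E\big[1-\Pi(t,t+sn^{1-2a})\big]\le2d\,\mathcal I_t(\Omega),
\end{equation}
where $\Omega$ is the whole probability space.

We first discard the bad configurations. Choose $\eta<1-\alpha/a$. Since $a>\alpha$, integrating over $v_b$ gives
\begin{equation}\label{int}
\int\min\{1,v_0^{1-\eta}\}\,\Phi(v)\,\pi(\d v)=Cs^{\alpha/a}\int_0^\infty\min\{1,v_0^{1-\eta}\}\,v_0^{-1-\alpha/a}\,\d v_0<\infty .
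\end{equation}
Apply \eqref{dom} with $\Lambda$ the set of sites within distance $2$ of $S$. We obtain
$$\mathcal I_t(S\hbox{ not typical})\le C\int\min\{1,v_0^{1-\eta}\}\,\Phi(v)\big(\1_{\{v\notin[\ve,1/\ve]^S\}}+\ve^\alpha\big)\pi(\d v),$$
with $C$ independent of $\ve$. This tends to $0$ with $\ve$, uniformly in large $t$. Also, by \eqref{domB} with $\Lambda=S$ and by \eqref{Bn},
$$\mathcal I_t(S\hbox{ typical},\,B_n)\le Cn^{-\alpha}m\,\P(B_n)^{1/8}\longrightarrow0 .$$

Let $f(v,\tau)$ be $\Phi(v)$ times the indicator that $v\in[\ve,1/\ve]^S$ and that the depths at distance $1$ or $2$ from $S$ are at most $1/\ve$. Let $f_n=f\1_{B_n^c}$. Inside expectations, $f_n$ stands for $f_n(\tau_S/n,\tau)$. We claim that
\begin{equation}\label{goal}
n^\alpha\,\E[\tau_0\varphi_t(0)f_n]\longrightarrow\Q^2_1(f).
\end{equation}
Introduce the average of $\varphi$ over the pair, and the corresponding expectation:
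$$\bar\varphi_r=\frac{\tau_0\varphi_r(0)+\tau_b\varphi_r(b)}{\tau(S)},\qquad\Theta_n(r)=n^\alpha\,\E[\tau_0\,\bar\varphi_{rn\ell}\,f_n].$$
Apply \eqref{lap} to the function $f_nv_0/|v|$, for $y=0$ and $y=b$, and add. By \eqref{LQ}, the Laplace transform of $\Theta_n$ converges to that of $\Theta(r)=\Q^2_r(f)$. So the integrals over bounded intervals converge too.

Where $f_n\ne0$, Lemma \ref{L5} and the semigroup property give
\begin{equation}\label{st}
\varphi_{(r+r')n\ell}(y)\ge(1-C\delta)\,\bar\varphi_{rn\ell}\qquad\hbox{for }y\in S,\ r>0,\ r'\in[\delta,2\delta].
\end{equation}
In particular $\Theta_n(r+r')\ge(1-C\delta)\Theta_n(r)$. Thus $\Theta_n$ at a point is bounded below by nearly its average over an interval to the left, and above by nearly its average over an interval to the right. As $\Theta$ is continuous, $\Theta_n(r_n)\to\Theta(r)$ whenever $r_n\to r>0$.

By \eqref{st} again, the variables $\chi_y=\varphi_t(y)-(1-C\delta)\bar\varphi_{t-\delta n\ell}$, $y\in S$, are non-negative where $f_n\ne0$. On that event,
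$$0\le\tau_0\chi_0\le\tau_0\chi_0+\tau_b\chi_b\le2\ve^{-2}\tau_0\big(\bar\varphi_t-(1-C\delta)\bar\varphi_{t-\delta n\ell}\big).$$
So the left side of \eqref{goal} differs from $(1-C\delta)\Theta_n(s_n-\delta)$ by at most
$$2\ve^{-2}\big(\Theta_n(s_n)-(1-C\delta)\Theta_n(s_n-\delta)\big).$$
Letting $t\to\infty$ and then $\delta\to0$ proves \eqref{goal}.

As $\ve$ decreases to $0$, $\Q^2_1(f)$ increases to $\Q^2_1(\Phi)$. This is positive, and it is finite by \eqref{dom} and \eqref{int}. The theorem now follows from \eqref{two}. \QED

\section{Two comments, a complement, and open questions}

Theorem \ref{T1} confirms the picture of the Introduction. After a departure from $X_t$, the next jump leads back with probability tending to one, and it takes a time of order $n(t)^{-a}$, which is negligible compared with $n(t)^{1-a}$. So in units of $n(t)^{1-a}$, the departures from $X_t$ after time $t$ converge to a Poisson process with the random rate $v^{a-1}\sum_{y\sim0}\tau_y^a$. In the plane, the neighbours of the trap have their original independent laws in the limit. For $d\ge3$ they are biased by the factor $\kappa_1^{1-\alpha}$. This bias is absent from the partial equilibrium hypothesis, and from the one-dimensional result of \cite{BAC1}.

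The bias does not affect the exponents predicted in equations (7) and (11) of \cite{RMB1}. Writing $\asymp$ for equality up to constant factors, we have for $a<1$
$$1-F_1(s)\asymp s^{\min\{\alpha/a,\,(1-\alpha)/(1-a)\}}\quad(s\to0,\ a\ne\alpha),\qquad F_1(s)\asymp s^{-\alpha/(1-a)}\quad(s\to\infty).$$
Indeed $c\le\kappa_1\le C|D(\bar S_1)|$, and this upper bound has all moments and is independent of $\Sigma=\sum_{y\sim0}\tau_y^a$. It therefore suffices to consider the Laplace transform of $W^{a-1}\Sigma$ with $W$ and $\Sigma$ independent and $\Sigma$ unbiased. The density \eqref{W} is of order $w^{-\alpha}$ near $0$ and $w^{-\alpha-1}$ near infinity, and $\P(\Sigma>x)\asymp x^{-\alpha/a}$. Both estimates follow. Similarly $\E[\kappa_2I_1(\kappa_2/x)]\asymp\min\{1,x\}$, and inserting this in the definition of $F_2$ gives, for $\alpha<a<1/2$,
$$F_2(s)\asymp s\quad(s\to0),\qquad F_2(s)\asymp s^{\alpha/a}\quad(s\to\infty).$$

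Unlike the first regime, the second cannot be observed in a single sample in low dimensions.

\begin{proposition}\label{Pr2}
Let $d\in\{2,3\}$, $\alpha<a\le1$ and $s>0$. Then
$$n(t)^\alpha\big(1-\Pi(t,t+s\,n(t)^{1-2a})\big)\longrightarrow0\qquad\hbox{in probability.}$$
\end{proposition}

\proof Let $n=n(t)$, $S=S_2$ and $K=\bar S$. Call $x$ good if, in the environment $\sigma_x\tau$, the set $S$ is typical and $B_n$ does not occur. The proof of Theorem \ref{T2} shows that the other pairs make a contribution whose expectation is small when $\ve$ is small. So it suffices to show that $n^\alpha P_0(X_t\hbox{ is good})\to0$ in probability, for each $\ve$.

Let $r=m^{1/2}n^{\alpha/10}$. The probability that there is a good site within distance $r$ of the origin is at most $Cr^dn^{-2\alpha}$, which tends to $0$ since $d\le3$.

Take $p=1$ and $\theta=0$. If $x$ is good, Lemma \ref{L5} with a small fixed $\delta$ gives
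$$P_0(X_t=x)\le C\sum_{y\in x+S}\lambda\tau_yG_\lambda(0,y)\le C\,H_{x+K}(0).$$
The last bound does not depend on the depths in $x+S$, and these are both deep with probability $O(n^{-2\alpha})$. After integrating them out, we may condition on $\tau(S)\le n$ as in Proposition \ref{Pr1}. Then $\cp(K)\le\cp^\circ+\lambda\tau(S)\le C/\ell$. By translation invariance and \eqref{eq},
$$n^\alpha\,\E P_0(X_t\hbox{ is good},\ |X_t|>r)\le\frac Cm\,\E\sum_{|z|>r-2}G_\lambda(0,z).$$
Now take any $\theta>0$ and write $G_\lambda\le R+(G_\lambda-G)$. The contribution of $R$ tends to $0$ by the invariance principle in (Y1), because $r/\sqrt m\to\infty$. By Proposition \ref{Pr1}, the contribution of $G_\lambda-G$ is asymptotically at most $C(1/\gamma-1/(\theta+\gamma))$. It remains to let $\theta\to0$. \QED

The region explored by time $t$ has diameter of order $t^{\alpha/2}$, so it contains about $t^{\alpha(d/2-2)}$ pairs of adjacent deep traps. This suggests that \eqref{P2} holds without averaging when $d\ge5$, and that a random limit appears when $d=4$. We have proved neither statement. It would also be interesting to establish the second regime on $\Z$, where the walk returns many times to each deep trap and the local computation of Lemma \ref{L4} no longer suffices.

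\end{document}
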